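# On Refinement-Free Calderón Preconditioning of the Electric Field Integral Equation on Graded Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a preconditioner for the electric field integral equation (EFIE) that needs no barycentric refinement, dual basis or global loops, and that leads to a Hermitian positive definite system. The condition number is bounded on all sufficiently fine shape-regular meshes of a Lipschitz polyhedron of any genus, however strongly they are graded. The bound is uniform in the wavenumber, down to the static limit, on bounded ranges that keep away from interior resonances. We also determine the reach of the refinement-free Calderón multiplicative preconditioner (RF-CMP) of Adrian, Andriulli and Eibert, whose analysis concerned the static limit on uniformly refined meshes. If the mesh size grows sublinearly with distance, all its eigenvalues but one lie in a fixed interval. The remaining one is of the order of the ratio of the arithmetic to the harmonic mean of the cell areas, and a rank-one correction removes it. Under linear growth, which is all that shape regularity guarantees, exponentially small eigenvalues can occur.

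## 1. Introduction

The Galerkin matrix of the EFIE with Rao–Wilton–Glisson (RWG) functions becomes ill-conditioned when the wavenumber $k$ tends to zero and when the mesh is refined. The first defect can be removed by scaling solenoidal and non-solenoidal currents separately. The quasi-Helmholtz projectors of [2] do this without a search for global loops.

The usual remedy for the second defect is Calderón preconditioning [3, 4, 5], recently extended to higher orders [6]. Its multiplicative form needs dual functions on a refined mesh, and the stability proofs for primal–dual pairings restrict the mesh grading (see [4] and the discussion in [10]). Multilevel methods [7] avoid dual functions but need a mesh hierarchy. Other approaches use Laplacian filters [8] or Helmholtz regularizations [9]. For scalar operators, Stevenson and van Venetië [10, 11] removed both the refinement and the grading condition. We are not aware of such a result for the EFIE.

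Adrian, Andriulli and Eibert [1] introduced the RF-CMP, which uses only the primal mesh and admits the conjugate gradient (CG) method. Their main result asserts a bounded condition number in the limit $k\to0$ for nested, uniformly refined meshes. It assumes a spectral equivalence on the dual mesh, and for multiply connected surfaces they note that small singular values are not excluded. Several steps also square a spectral equivalence, which is not valid for general non-commuting matrices; we use none of these steps. Their computations suggest that the method remains effective on non-uniform meshes.

This raises the question whether a refinement-free method can be uniformly well-conditioned on all shape-regular meshes and at all non-resonant wavenumbers in a bounded range. We answer it in three parts.

- A new preconditioner has this property (Theorem 1).
- The RF-CMP has it on quasi-uniform meshes, nested or not. After a rank-one correction it has it on all sublinearly graded meshes, including every algebraic grading (Theorem 2).
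- On general shape-regular meshes the RF-CMP fails, with or without the correction (Theorem 3).

The scalar blocks of the new preconditioner are variants of those in [10, 11], and the treatment of global loops follows [1, 2]. Our grading condition is modelled on that of Eriksson and Johnson [13] for finite elements. The use of volume potentials for local estimates of boundary operators is as in [14, 22]. The meshes in Theorem 3 are in the spirit of Oswald's counterexample for the $L^2$-projection [15].

Section 2 fixes the notation. Section 3 states the results and proves Theorems 1 and 2. Section 4 treats examples and proves Theorem 3. Two longer arguments are given in the appendices.

## 2. Notation and Background

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz polyhedron with connected boundary $\Gamma$. A *mesh* is a conforming triangulation of $\Gamma$ into flat cells $K$ whose angles are at least $\theta>0$. It has $N$ edges and $N_C$ cells. The function $h$ equals the diameter $h_K$ on $K$.

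We fix a compact set $\mathcal I\subset[0,\infty)$ containing no interior resonance, that is, no $k>0$ for which $k^2$ is a Maxwell eigenvalue of the cavity $\Omega$. Constants hidden in $\lesssim$ and $\asymp$ depend only on $\Gamma$, $\theta$ and $\mathcal I$. Hermitian matrices are compared as quadratic forms.

We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing on $\Gamma$, $\|\cdot\|_\alpha$ for the norm of $H^\alpha(\Gamma)$, $\|\cdot\|=\|\cdot\|_0$, and $|\cdot|$ for the Euclidean norm. Vector fields are measured by their Cartesian components.

The discrete spaces are the continuous piecewise linears $X_\lambda$, the piecewise constants $X_p$ with mean-free subspace $X_p^0$, and the RWG space $X_f$ with basis functions of unit flux. Elements of $X_\lambda$ and $X_f$ are identified with their coefficient vectors. A potential $\phi\in X_p$ is identified with its cell values and a charge $q\in X_p$ with its cell integrals, so that $\langle q,\phi\rangle=q^T\phi$. The $L^2$-projection onto $X_p$ is $\Pi$.

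The loop matrix $\Lambda$ represents $\operatorname{curl}:X_\lambda\to X_f$. The transposed star matrix $\Sigma^T$ represents $\operatorname{div}:X_f\to X_p$, so $\Sigma\phi$ lists the jumps of $\phi$. Put

$$\mathsf L=\Sigma^T\Sigma,\qquad \mathsf P_\Sigma=\Sigma\mathsf L^+\Sigma^T,\qquad \mathsf P_{\Lambda H}=\mathsf I-\mathsf P_\Sigma .$$

The ranges of these projectors are the star space $X_\Sigma$ and the space $X_{\Lambda H}$ of all solenoidal RWG functions.

Let $\mathcal V_k$ be the single layer operator with kernel $e^{ik|x-y|}/(4\pi|x-y|)$, let $\mathcal V=\mathcal V_0$, and let $\mathcal S$ be the static single layer potential in $\mathbb R^3$. The hypersingular operator is given by $\langle\mathcal Wu,v\rangle=\langle\mathcal V\operatorname{curl}u,\operatorname{curl}v\rangle$. The Galerkin matrices of $\mathcal V$ on $X_p$ and $\mathcal W$ on $X_\lambda$ are $\mathsf V$ and $\mathsf W$. The EFIE system is $\mathsf Tj=-\mathsf e$, where $\mathsf T=ik\mathsf T_A+(ik)^{-1}\mathsf T_\Phi$ is the matrix on $X_f$ of

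$$t_k(j,j')=ik\langle\mathcal V_kj,j'\rangle+(ik)^{-1}\langle\mathcal V_k\operatorname{div}j,\operatorname{div}j'\rangle .$$

We use the following known results.

**(F1)** [16, 17] Let $0\le\alpha\le1$. Then $\mathcal V:H^{\alpha-1}\to H^\alpha$ is an isomorphism, $\mathcal W$ is an isomorphism between the mean-free subspaces of $H^\alpha$ and $H^{\alpha-1}$, and $\operatorname{curl}:H^\alpha\to(H^{\alpha-1})^3$ is bounded. Moreover $\langle\mathcal Vq,\bar q\rangle\asymp\|q\|_{-1/2}^2$, and $\langle\mathcal Wu,\bar u\rangle\asymp\|u\|_{1/2}^2$ for mean-free $u$.

**(F2)** [16, 18, 19] There are a smooth outward transversal field $m$ and $t_0>0$ such that $(y,t)\mapsto y+t\,m(y)$ maps $\Gamma\times(-t_0,t_0)$ in a bi-Lipschitz way onto a neighbourhood of $\Gamma$. With $U^*(y)=\sup_{0<|t|<t_0}|U(y+t\,m(y))|$, we have $\|(\nabla\mathcal Sf)^*\|\lesssim\|f\|$.

**(F3)** [12, 20, 21] The space $\operatorname{curl}H^1$ has finite codimension in the space $Z$ of solenoidal tangential $L^2$ fields. The trace space $H^{-1/2}(\operatorname{div})$ is the completion of $H(\operatorname{div})$ in the norm $\|j\|_{-1/2}+\|\operatorname{div}j\|_{-1/2}$. For non-resonant $k>0$, the form $t_k$ is non-degenerate on it.

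The kernel of $\mathcal V_k-\mathcal V_{k'}$ and its first derivatives are $O(|k-k'|)$, and its second derivatives are $O(|k-k'|/|x-y|)$. The Schur test therefore gives, for bounded wavenumbers,

$$\|(\mathcal V_k-\mathcal V_{k'})q\|_1\lesssim|k-k'|\,\|q\|_{-1}.\tag{1}$$

Let $\mathsf E:X_p\to X_\lambda$ assign to each vertex the arithmetic mean of the adjacent cell values, and let $\mathcal J=\mathsf E\Pi$. Scaling and Poincaré's inequality on patches give the standard estimates $|x|\asymp\|x\|$ on $X_f$, $\|\mathcal Jv\|\lesssim\|v\|$, and

$$\|\nabla\mathcal Jv\|+\|h^{-1}(v-\mathcal Jv)\|+|\Sigma\Pi v|\lesssim\|\nabla v\|.\tag{2}$$

Let $h_\nu$ be the smallest diameter of a cell at the vertex $\nu$, let $\mathsf D_V=\operatorname{diag}(h_\nu)$, and let $\mathsf D_E$ be the diagonal matrix of edge lengths. Let $b_K$ be the cubic bubble with mean one on $K$. Interpolation between the $L^2$ and $H^1$ bounds yields

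$$\|\mathcal Jv\|_{1/2}+\|h^{-1/2}(v-\mathcal Jv)\|+|\mathsf D_E^{1/2}\Sigma\Pi v|\lesssim\|v\|_{1/2},\tag{3}$$

$$\|u\|_{1/2}\lesssim|\mathsf D_V^{1/2}u|\asymp\|h^{-1/2}u\|\quad(u\in X_\lambda),\qquad\Big\|\sum c_Kb_K\Big\|_{1/2}^2\lesssim\sum h_K|c_K|^2.\tag{4}$$

For $\phi\in X_p$ set $\mathcal L\phi=\mathsf E\phi+\sum c_Kb_K$ with $c_K=(\phi-\Pi\mathsf E\phi)|_K$. Then $\Pi\mathcal L\phi=\phi$. Each $|c_K|$ is bounded by the sum of the absolute jumps across the edges touching $K$, and $\|\nabla\mathcal L\phi\|\lesssim|\Sigma\phi|$.

The RF-CMP system matrix of [1] is $\mathsf A=\mathsf P_o^\dagger\mathsf T^\dagger\mathsf P_m\mathsf T\mathsf P_o$, where

$$\mathsf P_o=k^{-1/2}\mathsf P_{\Lambda H}+ik^{1/2}\mathsf P_{g\Sigma},\qquad\mathsf P_{g\Sigma}=\Sigma\mathsf L^+\mathsf G^{-1}\Sigma^T,$$

$$\mathsf P_m=k^{-1}\big(\Lambda\mathsf G_{\lambda\lambda}^{-1}\Lambda^T+\mathsf P_{\Lambda H}\big)+k\,\Sigma\mathsf L^+\mathsf G_{pp}^{-1}\mathsf L^+\Sigma^T.$$

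Here $\mathsf G_{\lambda\lambda}$ is the mass matrix of $X_\lambda$, and $\mathsf G_{pp}^{-1}=\operatorname{diag}(|K|)$. The entries of the mixed Gram matrix $\mathsf G$, listed in [1], amount to

$$\mathsf G=\tfrac23\mathsf I-\tfrac1{18}\mathsf L+\tfrac19\sum_\nu N_\nu^{-1}1_\nu1_\nu^T,\tag{5}$$

where $1_\nu$ is the indicator vector of the $N_\nu$ cells at $\nu$.

## 3. New Formulation

We propose to solve

$$\mathsf T^\dagger\mathsf B\mathsf T\,j=-\mathsf T^\dagger\mathsf B\,\mathsf e$$

by CG with preconditioner $\mathsf B$, where

$$\mathsf B=k^{-1}\big(\Lambda\mathsf B_W\Lambda^T+\mathsf P_{\Lambda H}\big)+k\,\Sigma\mathsf L^+\mathsf B_V\mathsf L^+\Sigma^T,$$

$$\mathsf B_W=\mathsf E\mathsf V\mathsf E^T+\mathsf D_V^{-1},\qquad\mathsf B_V=\mathsf E^T\mathsf W\mathsf E+\Sigma^T\mathsf D_E\Sigma .$$

In what follows, $h_0>0$ is a sufficiently small number depending only on $\Gamma$, $\theta$ and $\mathcal I$.

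**Theorem 1.** *For every mesh with $h_{\max}\le h_0$ and every $k\in\mathcal I\setminus\{0\}$, the matrix $\mathsf B$ is positive definite and $\mathsf T^\dagger\mathsf B\mathsf T\asymp\mathsf B^{-1}$.*

For the RF-CMP we need two mesh quantities:

$$\mu=\frac{|\Gamma|}{N_C^2}\sum_K\frac1{|K|},\qquad\Theta=\max_{K,K'}\frac{h_{K'}-\delta\operatorname{dist}(K,K')}{h_K}.$$

The number $\delta=\delta(\Gamma,\theta)>0$ is fixed in Appendix A. Note that $\mu\ge1$ and $1\le\Theta\le h_{\max}/h_{\min}$. Let $\mathsf A^\circ$ be obtained from $\mathsf A$ by replacing $\mathsf G_{pp}^{-1}$ with $\mathsf G_{pp}^{-1}-\mathsf a\mathsf a^T/|\Gamma|$, where $\mathsf a$ is the vector of cell areas.

**Theorem 2.** *For every mesh with $h_{\max}\le h_0$ and every $k\in\mathcal I\setminus\{0\}$,*

$$\Theta^{-2}\,\mathsf I\lesssim\mathsf A^\circ\lesssim\mathsf I,\qquad\Theta^{-2}\mu\lesssim\operatorname{cond}\mathsf A\lesssim\Theta^2\mu .$$

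*All eigenvalues of $\mathsf A$ except the largest lie between the extreme eigenvalues of $\mathsf A^\circ$.*

**Theorem 3.** *For every $\Gamma$ there is $\theta>0$ with the following property. For every $\mathcal I$ and every integer $M\ge2$ there are $c>0$ and a sequence of meshes with $N\to\infty$, whose $h_{\max}$ may be prescribed arbitrarily small, such that for all $k\in\mathcal I\setminus\{0\}$:*

- *$\mathsf A^\circ$ has at least $M$ eigenvalues below $e^{-cN}$, and $\mathsf A$ has at least $M-1$;*
- *both matrices have norm at least $c$.*

The two methods differ in the norm they use. The matrix $\mathsf B$ measures currents in the energy norm, in which the Galerkin method is stable on all fine meshes. The RF-CMP measures them in $L^2$. It therefore needs stability half an order away from the energy norm, and this depends on the grading.

**Proposition 1.** *If $h_{\max}\le h_0$, then for $u\in X_\lambda$ and $q\in X_p^0$,*

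$$\|\nabla u\|\lesssim\Theta^{1/2}\sup_{v\in X_\lambda}\frac{|\langle\mathcal Wu,v\rangle|}{\|v\|},\qquad\|q\|_{-1}\lesssim\Theta^{1/2}\sup_{q'\in X_p^0}\frac{|\langle\mathcal Vq,q'\rangle|}{\|q'\|}.\tag{6}$$

The proof is in Appendix A. The first inequality extends the spectral equivalence in the appendix of [1] to graded meshes. The following lemma is used throughout.

**Lemma 1.** *(a) The map $\operatorname{div}:X_\Sigma\to X_p^0$ is bijective, and $\|z\|\asymp\|\operatorname{div}z\|_{-1}$ on $X_\Sigma$.*

*(b) Along any sequence of meshes with $h_{\max}\to0$, each $\psi\in H(\operatorname{div})$ is the $L^2$-limit of fields $\psi_h\in X_f$ with $\operatorname{div}\psi_h=\Pi\operatorname{div}\psi$.*

*Proof.* (a) Bijectivity holds because the kernel of $\Sigma$ consists of the constants. For $z=\Sigma\phi$,

$$|z|^2=\langle\operatorname{div}z,\mathcal L\bar\phi\rangle\lesssim\|\operatorname{div}z\|_{-1}\|\nabla\mathcal L\phi\|\lesssim\|\operatorname{div}z\|_{-1}|z|.$$

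The reverse bound is immediate.

(b) Smooth fields supported inside the faces are dense in $L^2$, and their RWG interpolants converge. So there are $\psi_h'\in X_f$ with $\psi_h'\to\psi$. Add the field $z_h\in X_\Sigma$ with $\operatorname{div}z_h=\Pi\operatorname{div}\psi-\operatorname{div}\psi_h'$. By (a),

$$\|z_h\|\lesssim\|\Pi\operatorname{div}\psi-\operatorname{div}\psi\|+\|\psi-\psi_h'\|\to0.\qquad\square$$

### 3.1. Vector Potential

We first show that the global loops can be split off stably.

**Lemma 2.** *If $h_{\max}\le h_0$, every $s\in X_{\Lambda H}$ can be written as $s=\operatorname{curl}u+\eta$ with $u\in X_\lambda$, $\eta\in X_{\Lambda H}$ and $\|u\|_{1/2}+\|\eta\|\lesssim\|s\|_{-1/2}$.*

*Proof.* The subspace $\operatorname{curl}H^1$ is closed in $(Z,\|\cdot\|_{-1/2})$. Indeed, suppose that $\operatorname{curl}u_n\to\eta\in Z$ in this norm, with $u_n$ mean-free. By (F1), $u_n\to u$ in $H^{1/2}$, and

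$$|\langle\mathcal Wu,v\rangle|=|\langle\mathcal V\eta,\operatorname{curl}v\rangle|\lesssim\|\eta\|\|v\|.$$

Thus $\mathcal Wu\in L^2$, and so $u\in H^1$.

Consequently the quotient map $\pi$ onto the finite-dimensional space $Z/\operatorname{curl}H^1$ satisfies $|\pi s|\lesssim\|s\|_{-1/2}$. Fix fields in $Z$ whose images form a basis. By Lemma 1(b) they have approximations in $X_{\Lambda H}$ whose images form a uniformly stable basis when $h_{\max}\le h_0$. Hence there is $\eta\in X_{\Lambda H}$ with $\pi\eta=\pi s$ and $\|\eta\|\lesssim|\pi s|$.

Now $s-\eta=\operatorname{curl}u$ with $u$ mean-free. This field is piecewise constant, so $u\in X_\lambda$. Finally, (F1) gives $\|u\|_{1/2}\lesssim\|s-\eta\|_{-1/2}$. $\square$

**Proposition 2.** *If $h_{\max}\le h_0$, then for all $r\in\mathbb C^N$,*

$$r^\dagger\big(\Lambda\mathsf B_W\Lambda^T+\mathsf P_{\Lambda H}\big)r\asymp\sup_{s\in X_{\Lambda H}}\frac{|r^Ts|^2}{\|s\|_{-1/2}^2}.$$

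*Proof.* Put $g=\Lambda^Tr$ and $\kappa=\sup_{u\in X_\lambda}|g^Tu|/\|u\|_{1/2}$. The charge $q=\mathsf E^Tg$ satisfies $\langle q,v\rangle=g^T\mathcal Jv$, and

$$g^\dagger\mathsf B_Wg\asymp\|q\|_{-1/2}^2+|\mathsf D_V^{-1/2}g|^2.$$

The first term is $\lesssim\kappa^2$ by (3). So is the second, by (4) with $u=\mathsf D_V^{-1}\bar g$. Conversely, $g^Tu=\langle q,u\rangle+g^T(u-\mathcal Ju)$, and (3) and (4) give $\kappa^2\lesssim g^\dagger\mathsf B_Wg$.

The left-hand side of the claim is therefore equivalent to

$$\kappa^2+\sup_{\eta\in X_{\Lambda H}}\frac{|r^T\eta|^2}{\|\eta\|^2}.$$

This is bounded by a multiple of the right-hand side, since $\|\operatorname{curl}u\|_{-1/2}\lesssim\|u\|_{1/2}$ and $\|\eta\|_{-1/2}\lesssim\|\eta\|$. Lemma 2 gives the opposite bound. $\square$

### 3.2. Scalar Potential

For $r\in\mathbb C^N$, the potential $\phi=\mathsf L^+\Sigma^Tr$ satisfies

$$r^Tz=\langle\phi,\operatorname{div}z\rangle\qquad(z\in X_\Sigma).\tag{7}$$

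**Proposition 3.** *For all $r\in\mathbb C^N$,*

$$r^\dagger\Sigma\mathsf L^+\mathsf B_V\mathsf L^+\Sigma^Tr\asymp\sup_{z\in X_\Sigma}\frac{|r^Tz|^2}{\|\operatorname{div}z\|_{-1/2}^2}.$$

*Proof.* By (7), we must show that $\phi^\dagger\mathsf B_V\phi\asymp\kappa^2$, where $\kappa=\sup_{q\in X_p^0}|\langle\phi,q\rangle|/\|q\|_{-1/2}$.

The Hahn–Banach theorem gives $v$ with $\|v\|_{1/2}=\kappa$ such that $\Pi v-\phi$ is constant. Since $\mathsf B_V$ annihilates constants, (3) yields $\phi^\dagger\mathsf B_V\phi\lesssim\kappa^2$.

Conversely, $\langle\phi,q\rangle=\langle\mathcal L\phi-c,q\rangle$ for $q\in X_p^0$ and any constant $c$. Taking for $c$ the mean of $\mathsf E\phi$, we obtain from (F1) and (4)

$$\kappa^2\lesssim\|\mathsf E\phi-c\|_{1/2}^2+\sum_Kh_K|c_K|^2\lesssim\phi^\dagger\mathsf B_V\phi.\qquad\square$$

The next lemma is needed only for the RF-CMP.

**Lemma 3.** *We have $|\mathsf P_{g\Sigma}x|\asymp|\mathsf P_\Sigma x|$ for all $x$.*

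*Proof.* Let $\phi_\nu$ be the arithmetic mean of $\phi$ over the cells at $\nu$. By (5) and the bounded valence of the vertices,

$$\phi^\dagger(\mathsf I-\mathsf G)\phi=\tfrac1{18}|\Sigma\phi|^2+\tfrac19\sum_\nu\sum_{K\ni\nu}|\phi_K-\phi_\nu|^2\asymp\phi^\dagger\mathsf L\phi .$$

Hence $\mathsf L^+\asymp(\mathsf I-\mathsf G)^+$. As $\mathsf L\le6\mathsf I$, we also have $\frac13\mathsf I\le\mathsf G\le\mathsf I$. Since $\mathsf G$ commutes with $\mathsf I-\mathsf G$, it follows that $\mathsf G^{-1}\mathsf L^+\mathsf G^{-1}\asymp\mathsf L^+$. Evaluate both forms at $\Sigma^Tx$. $\square$

### 3.3. Preconditioned Electric Field Integral Equation

To a pair $\xi=(s,z)\in X_{\Lambda H}\times X_\Sigma$ we associate the current $j=s+ikz$. Then $t_k(j,j')=ik\,a_k(\xi,\xi')$, where

$$a_k(\xi,\xi')=\langle\mathcal V_kj,j'\rangle+\langle\mathcal V_k\operatorname{div}z,\operatorname{div}z'\rangle .$$

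This form also makes sense for $k=0$. Put

$$\|\xi\|_E^2=\|s\|_{-1/2}^2+\|\operatorname{div}z\|_{-1/2}^2,\qquad\|\xi\|_w=\|s\|_{-1}+\|\operatorname{div}z\|_{-1}.$$

By (F1), (1) and Lemma 1(a),

$$a_0(\xi,\bar\xi)\asymp\|\xi\|_E^2,\qquad|(a_k-a_0)(\xi,\xi')|\lesssim k\,\|\xi\|_w\|\xi'\|_w.\tag{8}$$

For a fixed $k>0$, the following is the stability theorem of Hiptmair and Schwab [12]. We need it uniformly in $k$.

**Proposition 4.** *If $h_{\max}\le h_0$ and $k\in\mathcal I$, then $\sup_{\xi'}|a_k(\xi,\xi')|/\|\xi'\|_E\asymp\|\xi\|_E$.*

*Proof.* The upper bound follows from (8). Suppose that the lower bound fails for every $h_0$. Then there are meshes with $h_{\max}\to0$, wavenumbers $k_n\to k\in\mathcal I$, and pairs with $\|\xi_n\|_E=1$ for which the supremum tends to zero. Testing with $\bar\xi_n$ and using (8) gives

$$1\lesssim o(1)+k_n\|\xi_n\|_w^2.\tag{9}$$

In particular $k>0$. A subsequence of $j_n=s_n+ik_nz_n$ converges weakly to some $j$ in $H^{-1/2}(\operatorname{div})$.

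Given $\psi\in H(\operatorname{div})$, take its approximations $\psi_n$ from Lemma 1(b). The corresponding pairs are bounded in $\|\cdot\|_E$, so $t_k(j,\psi)=\lim t_{k_n}(j_n,\psi_n)=0$. By (F3), $j=0$.

The embedding $H^{-1/2}\subset H^{-1}$ is compact, so $j_n$ and $\operatorname{div}z_n$ tend to zero in $H^{-1}$. By Lemma 1(a) so does $z_n$, and hence $s_n$. This contradicts (9). $\square$

**Proof of Theorem 1.** Propositions 2 and 3 give

$$r^\dagger\mathsf Br\asymp k^{-1}\sup_{\xi'}\frac{|r^T(s'+ikz')|^2}{\|\xi'\|_E^2}.$$

Thus $\mathsf B$ is positive definite, and by duality $j^\dagger\mathsf B^{-1}j\asymp k\|\xi\|_E^2$. For $r=\mathsf Tj$ we have $r^Tj'=ik\,a_k(\xi,\xi')$. Proposition 4 then gives $j^\dagger\mathsf T^\dagger\mathsf B\mathsf Tj\asymp k\|\xi\|_E^2$. $\square$

**Proof of Theorem 2.** Put $\xi=(s,z)=(\mathsf P_{\Lambda H}x,\mathsf P_{g\Sigma}x)$. By Lemma 3, the map $x\mapsto\xi$ is bijective and $|x|\asymp\|s\|+\|z\|$. Also $\mathsf P_ox=k^{-1/2}j$.

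With $r=\mathsf Tj$, write $\phi=\mathsf L^+\Sigma^Tr$ as $\phi_0+c$, where $\phi_0\in X_p^0$ and $c$ is constant. Then

$$x^\dagger\mathsf A^\circ x=k^{-2}r^\dagger\big(\Lambda\mathsf G_{\lambda\lambda}^{-1}\Lambda^T+\mathsf P_{\Lambda H}\big)r+\|\phi_0\|^2,\qquad x^\dagger\mathsf Ax=x^\dagger\mathsf A^\circ x+|\Gamma||c|^2.\tag{10}$$

Using (7), we find

$$x^\dagger\mathsf A^\circ x\asymp\rho_1^2+\rho_2^2+\rho_3^2,\tag{11}$$

where

$$\rho_1=\sup_{v\in X_\lambda}\frac{|a_k(\xi,(\operatorname{curl}v,0))|}{\|v\|},\quad\rho_2=\sup_{s'}\frac{|a_k(\xi,(s',0))|}{\|s'\|},\quad\rho_3=\sup_{z'}\frac{|a_k(\xi,(0,z'))|}{\|\operatorname{div}z'\|}.$$

Set $\rho=\rho_1+\rho_2+\rho_3$.

*Upper bound.* By (F1), (1) and Lemma 1(a),

$$\rho\lesssim\|\mathcal V_kj\|_1+\|\mathcal V_k\operatorname{div}z\|\lesssim\|s\|+\|z\|.$$

*Lower bound.* Let $z_0\in X_\Sigma$ solve the static problem

$$\langle\mathcal V\operatorname{div}z_0,\operatorname{div}z'\rangle=a_k(\xi,(0,z'))\qquad(z'\in X_\Sigma).$$

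Proposition 1 gives $\|z_0\|\lesssim\Theta^{1/2}\rho_3$. With $\xi_0=(0,z_0)$,

$$a_k(\xi-\xi_0,\xi')=a_k(\xi,(s',0))-(a_k-a_0)(\xi_0,\xi').$$

The first term is $\lesssim(\rho_1+\rho_2)\|s'\|_{-1/2}$, by Lemma 2 applied to $s'$. The second is $\lesssim\|z_0\|\|\xi'\|_E$ by (8). Proposition 4 therefore bounds $\|\xi-\xi_0\|_E$, and we obtain

$$\|s\|_{-1/2}+\|z\|\lesssim\Theta^{1/2}\rho.\tag{12}$$

Now write $s=\operatorname{curl}u+\eta$ as in Lemma 2. Then

$$\mathcal V\operatorname{curl}u=\mathcal V_kj-\big[(\mathcal V_k-\mathcal V)s+\mathcal V\eta+ik\mathcal V_kz\big].$$

The $H^1$ norm of the bracket is $\lesssim\|s\|_{-1/2}+\|z\|$. Since $\|\operatorname{curl}v\|_{-1}\lesssim\|v\|$, Proposition 1 and (12) give

$$\|\nabla u\|\lesssim\Theta^{1/2}\big(\rho_1+\|s\|_{-1/2}+\|z\|\big)\lesssim\Theta\rho .$$

Hence $|x|\lesssim\Theta\rho$, which proves the bounds for $\mathsf A^\circ$.

*The remaining eigenvalue.* By (10), $\mathsf A-\mathsf A^\circ$ is positive semi-definite of rank at most one. The last assertion of the theorem follows by interlacing.

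Let $w\in X_p^0$ equal $(N_C|K|)^{-1}-|\Gamma|^{-1}$ on $K$, so that $|\Gamma|\|w\|^2=\mu-1$. The cell values of $\phi$ sum to zero, which means that $c=-\langle\phi_0,w\rangle$. Thus $|\Gamma||c|^2\le(\mu-1)\|\phi_0\|^2$, and

$$\mathsf A^\circ\le\mathsf A\le\mu\mathsf A^\circ .$$

If $\mu>1$, choose $x$ with $r=\Sigma w$, which is possible because $\mathsf T$ is invertible. Then $\phi_0=w$ and the first term in (10) vanishes, so $x^\dagger\mathsf Ax=\mu\,x^\dagger\mathsf A^\circ x$.

Consequently $\Theta^{-2}\mu\lesssim\lambda_{\max}(\mathsf A)\lesssim\mu$. Interlacing gives $\Theta^{-2}\lesssim\lambda_{\min}(\mathsf A)\lesssim1$. $\square$

### 3.4. Computational Complexity

We have $\mathsf W=\sum_{i=1}^3\mathsf C_i^T\mathsf V\mathsf C_i$, where the sparse matrix $\mathsf C_i$ gives the cell integrals of the $i$th component of the curl. An application of $\mathsf B$ thus costs four products with $\mathsf V$, three graph Laplacian solves and $O(N)$ further operations. No Gram matrix is inverted. A CG step applies $\mathsf T$, $\mathsf T^\dagger$ and, twice, $\mathsf B$. By Theorem 1, $O(\log(1/\varepsilon))$ steps reduce the error in the energy norm by a factor $\varepsilon$.

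*Remark.* The additional dense matrix $\mathsf V$ can be avoided. In the definition of $\mathsf B$, make the replacements

$$\mathsf V\to\mathsf L^+\Sigma^T(\operatorname{Re}\mathsf T_\Phi)\Sigma\mathsf L^++\tau\mathsf L^+,\qquad\mathsf W\to\Lambda^T(\operatorname{Re}\mathsf T_A)\Lambda+\tau\mathsf G_{\lambda\lambda}^\circ,$$

where $\mathsf G^\circ_{\lambda\lambda}$ is the matrix of $\min_c\|u-c\|^2$. The matrix $\mathsf V$ enters $\Lambda\mathsf B_W\Lambda^T$ only through mean-free charges, and for these $q^\dagger\mathsf L^+q\asymp\|q\|_{-1}^2$. Also $\|\operatorname{curl}u\|_{-1}\lesssim\min_c\|u-c\|$. By (1), the new forms are equivalent to the old ones for a sufficiently large constant $\tau=\tau(\Gamma,\theta,\mathcal I)$. So Theorem 1 remains true.

## 4. Examples

### 4.1. Algebraically Graded Meshes

Consider the growth condition

$$h_{K'}\le C_0\,h_K\big(1+\operatorname{dist}(K,K')/h_K\big)^\beta\qquad\text{for all }K,K'.\tag{13}$$

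Every mesh satisfies it with $\beta=1$ and $C_0=C_0(\Gamma,\theta)$, because cells that touch have comparable sizes and cells that do not touch satisfy $\operatorname{dist}(K,K')\gtrsim h_{K'}$. If $\beta<1$, then $\Theta\le\sup_{t\ge0}\big(C_0(1+t)^\beta-\delta t\big)<\infty$. Theorem 2 now gives the following.

**Corollary 1.** *On meshes with $h_{\max}\le h_0$ that satisfy (13) with $\beta<1$, we have $\operatorname{cond}\mathsf A^\circ\asymp1$ and $\operatorname{cond}\mathsf A\asymp\mu$. The constants depend also on $C_0$ and $\beta$. In particular, $\operatorname{cond}\mathsf A\asymp1$ on quasi-uniform meshes.*

By Theorem 3, the restriction $\beta<1$ cannot be dropped.

For example, let $S\subset\Gamma$ be closed, let $0\le\beta<1$, and suppose that

$$h_K\asymp H\big(\operatorname{dist}(K,S)+H^{1/(1-\beta)}\big)^\beta$$

for a small parameter $H$. Then (13) holds, because $H\lesssim h_K^{1-\beta}$. If $S$ is a point, then $N\asymp H^{-2}$ and $\mu\asymp H^4\int_\Gamma h^{-4}$. This gives

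$$\operatorname{cond}\mathsf A\asymp\begin{cases}1,&\beta<1/2,\\ \log N,&\beta=1/2,\\ N^{(2\beta-1)/(1-\beta)},&1/2<\beta<1,\end{cases}$$

while $\operatorname{cond}\mathsf A^\circ$ stays bounded.

### 4.2. A Geometrically Graded Mesh

Let $P_0$ be a planar regular $n$-gon centred at the origin. Let $\mathcal R$ be the rotation by $\pi/n$ followed by scaling by $\epsilon<\cos(\pi/n)$, and put $P_l=\mathcal R^lP_0$ for $l\in\mathbb Z$. We divide *ring $l$*, the set $P_l\setminus P_{l+1}$, into $2n$ cells:

- $n$ *wide cells*, each spanned by a side of $P_l$ and the facing vertex of $P_{l+1}$;
- $n$ *needles*, each spanned by a side of $P_{l+1}$ and the facing vertex of $P_l$.

The angles depend only on $n$ and $\epsilon$.

**Lemma 4.** *There are $n$, $\epsilon$, a number $\zeta\in(1,\epsilon^{-1/2})$, and a nonzero piecewise constant function $\sigma_0$ on ring $0$ with the following property. If $\sigma_l=\epsilon^{-2l}\sigma_0\circ\mathcal R^{-l}$, then $\sum_{l\in\mathbb Z}\zeta^{-l}\mathcal S\sigma_l$ has mean zero on every cell of every ring.*

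The proof is in Appendix B. We fix these data.

**Proof of Theorem 3.** *Step 1: the meshes.* Refine a fixed triangulation of $\Gamma$ uniformly. Into each of $M$ cells insert a small copy of $P_0$, and triangulate the rest of the cell without new vertices. Use similar configurations in similar cells. Mesh each copy of $P_0$ by the rings $0,\dots,J-1$ and by a fan of $n$ cells in $P_J$.

All angles exceed some $\theta>0$ that is independent of $M$, $J$ and the refinement level. We may therefore fix the level so that $h_{\max}$ is below both $h_0$ and any prescribed number, and so that some cell $K_*$ remains unmodified. From now on, constants may depend on everything except $J$ and $k$. Note that $N\asymp J$.

*Step 2: a charge whose discrete potential is almost independent of $J$.* Place the origin at the centre of the $i$th insert and put $\varphi^i=\sum_{l=0}^{J-1}\zeta^{-l}\sigma_l$. By scaling,

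$$|\mathcal S\sigma_l(x)|\lesssim(|x|+\epsilon^l)^{-1}\qquad(l\in\mathbb Z).$$

For $l\ge0$ this gives $\|\sigma_l\|_{-1}\asymp\|\mathcal V\sigma_l\|\lesssim\sqrt{l+1}$. Hence $\|\varphi^i\|_{-1}\lesssim1$.

Let $U_-$, $U_+$ and $U_J$ be the sums of $\zeta^{-l}\mathcal S\sigma_l$ over $l<0$, $l\ge0$ and $l\ge J$, respectively. The charges with $l<0$ lie in the plane of $P_0$ and need not lie on $\Gamma$. Define

$$g=\begin{cases}-U_-&\text{on }P_0,\\ U_+&\text{on }\Gamma\setminus P_0,\end{cases}\qquad e^i=1_{P_J}(U_++U_-)-U_J .$$

Since $\mathcal V\varphi^i=U_+-U_J$, Lemma 4 gives $\Pi\mathcal V\varphi^i=\Pi(g+e^i)$. As $\epsilon\zeta<1<\zeta$,

$$\|e^i\|\lesssim\sum_{l<J}\zeta^{-l}\epsilon^{J-l}+\sum_{l\ge J}\zeta^{-l}\sqrt{l+1}\lesssim\sqrt J\,\zeta^{-J}.$$

The function $g$ is bounded and independent of $J$, and it is Lipschitz on the polygon $P_1$ of every insert. The cells outside these polygons do not depend on $J$. Extend $g$ from the polygons to a Lipschitz function on $\Gamma$, and correct its means on the outside cells with bubbles. This gives $f^i\in H^1$, independent of $J$, with

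$$\Pi\mathcal V\varphi^i=\Pi(f^i+e^i).$$

*Step 3: removing the fixed part.* For a unit vector $\gamma\in\mathbb C^M$, let $\varphi,f,e$ be the combinations of $\varphi^i,f^i,e^i$ with coefficients $\gamma_i$. Let $p_*$ be the unit charge on $K_*$. Define $z\in X_\Sigma$ by $\operatorname{div}z=\varphi-\langle\varphi,1\rangle p_*$. Then $\|z\|\lesssim1$, and

$$a_k((0,z),\xi')=\langle e,\operatorname{div}z'\rangle+\ell(\xi'),$$

$$\ell(\xi')=\big\langle f-\langle\varphi,1\rangle\mathcal Vp_*,\operatorname{div}z'\big\rangle+(a_k-a_0)((0,z),\xi').$$

By (8), $|\ell(\xi')|\lesssim\|\xi'\|_E$. Proposition 4 provides $\xi_1=(s_1,z_1)$ with $a_k(\xi_1,\cdot)=\ell$ and $\|\xi_1\|_E\lesssim1$. For $\xi=(0,z)-\xi_1$ we then have

$$\rho_1=\rho_2=0,\qquad\rho_3\lesssim\sqrt J\,\zeta^{-J}.$$

It remains to show that $\xi$ is not small. Choose $i$ with $|\gamma_i|\ge M^{-1/2}$. Let $\chi\ge0$ be a nonzero smooth bump inside a cell of ring $0$ of that insert on which $\sigma_0\ne0$, and put $\chi_m=\chi\circ\mathcal R^{-m}$. Then $\|\chi_m\|_1\lesssim1$ and $\|\chi_m\|_{1/2}\lesssim\epsilon^{m/2}$. For $0\le m<J$,

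$$|\langle\operatorname{div}(z-z_1),\chi_m\rangle|\ge c'\zeta^{-m}-C'\epsilon^{m/2}.$$

Since $\zeta<\epsilon^{-1/2}$, the right-hand side is positive for a fixed large $m$. Thus $\|z-z_1\|\gtrsim1$ for all $J>m$.

The pair $\xi$ depends linearly on $\gamma$. By (11), $x^\dagger\mathsf A^\circ x\lesssim J\zeta^{-2J}|x|^2$ on a subspace of dimension $M$. The min–max principle and interlacing give the small eigenvalues for large $J$.

*Step 4: the norm.* Let $\lambda_\nu$ be a hat function and $\xi=(\operatorname{curl}\lambda_\nu,0)$. Then $|x|\asymp1$, $\|\lambda_\nu\|\asymp h_\nu$ and $a_0(\xi,\xi)\asymp h_\nu$. By (8), $|(a_k-a_0)(\xi,\xi)|\lesssim h_\nu^2$. The constants here depend only on $\Gamma$, $\theta$ and $\mathcal I$. For small $h_0$ we obtain $\rho_1\gtrsim1$, so $\|\mathsf A\|\ge\|\mathsf A^\circ\|\gtrsim1$. $\square$

With $k=0$, the same argument shows that the factor $\Theta^{1/2}$ in the second inequality of (6) cannot be replaced by a constant.

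## 5. Conclusion

The EFIE admits a refinement-free Hermitian positive definite formulation that is uniformly well-conditioned on all sufficiently fine shape-regular meshes. The RF-CMP, with a rank-one correction, shares this property under every sublinear grading, but not under shape regularity alone.

The results concern exact arithmetic and exact Laplacian solves. The constants are not explicit, and we report no numerical experiments. We do not know whether $\mathsf A^\circ$ is uniformly well-conditioned on all meshes generated by newest vertex bisection; Theorem 1 does cover those meshes.

## Appendix A. Proof of Proposition 1

The operators are real, so we may consider real functions. Let $0<\delta\le\frac12$ and $h_{\max}\le\delta t_0/2$. Hidden constants are independent of $\delta$ until it is fixed below. We use the coordinates $(y,t)$ of (F2), and volume integrals are taken over $\mathbb R^3\setminus\Gamma$.

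**A weighted energy.** The function

$$R(y)=\max_K\big(h_K/\delta-\operatorname{dist}(y,K)\big)$$

is 1-Lipschitz and satisfies $h\le\delta R\le\Theta h$ and $R\le t_0/2$. Let $R_K$ be its value at a point of $K$. On $K$ we have $|R-R_K|\le h_K$ and $R\asymp R_K$. Put

$$\psi(y,t)=R(y)^{1/2}\big(1-|t|/R(y)\big)_+ .$$

Then $\psi^2=R$ on $\Gamma$. Moreover $|\nabla\psi|^2\lesssim1/R$ where $|t|<R$, and $\psi=0$ elsewhere.

For a function $U$ that is locally $H^1$ up to $\Gamma$ on either side, define

$$\mathcal E^2=\int\psi^2|\nabla U|^2,\qquad\mathcal E_K^2=\int_{K\times(-h_K,h_K)}|\nabla U|^2 .$$

We have $\int|\nabla\psi|^2U^2\lesssim\|U^*\|^2$. Young's inequality therefore gives

$$\mathcal E^2\lesssim\Big|\int\nabla U\cdot\nabla(\psi^2U)\Big|+\|U^*\|^2.\tag{A1}$$

The prisms $K\times(-h_K,h_K)$ are disjoint, and $\psi^2\asymp R_K$ on each of them. Hence

$$\sum_Kh_K\mathcal E_K^2\lesssim\delta\mathcal E^2,\qquad\sum_KR_K^2h_K^{-1}\mathcal E_K^2\lesssim\frac\Theta\delta\,\mathcal E^2.\tag{A2}$$

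For either trace $U^\pm$, the scaled trace and Poincaré inequalities give

$$\|U^\pm-\Pi U^\pm\|_{L^2(K)}^2\lesssim h_K\mathcal E_K^2.\tag{A3}$$

For each of the two operators we shall define numbers $Y$ and $F$ and prove that

$$Y\lesssim F+\delta^{1/2}\mathcal E,\qquad\mathcal E^2\lesssim(\Theta/\delta)^{1/2}\mathcal EF+F^2+\delta\mathcal E^2.\tag{A4}$$

We then fix $\delta=\delta(\Gamma,\theta)$ so small that the last term can be absorbed. This gives $\delta\mathcal E^2\lesssim\Theta F^2$, and so

$$Y\lesssim\Theta^{1/2}F.\tag{A5}$$

**The single layer operator.** Let $q\in X_p^0$ and let $c$ be the mean of $\mathcal Vq$. Put

$$w=\mathcal Vq-c,\qquad U=\mathcal Sq-c,\qquad Y=\|w\|,\qquad F=\|\Pi w\|.$$

The number $F$ is the second supremum in (6).

Since $\langle\mathcal V^{-1}1,1\rangle>0$, every $g\in H^1$ is a constant plus $\mathcal V\phi$, with $\phi$ mean-free and $\|\phi\|\lesssim\|g\|_1$. Then $\langle q,g\rangle=\langle w,\phi\rangle$, so $\|q\|_{-1}\lesssim Y$. Writing $q=\operatorname{div}z$ as in Lemma 1, we have $\mathcal Sq=\nabla\cdot\mathcal Sz$. By (F2),

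$$\|U^*\|\lesssim\|z\|+|c|\lesssim\|q\|_{-1}\lesssim Y.$$

For compactly supported $\Psi\in H^1(\mathbb R^3)$,

$$\int\nabla U\cdot\nabla\Psi=\langle q,\Psi\rangle .$$

The choice $\Psi=b_K(y)(1-|t|/h_K)_+$ gives $h_K\|q\|_{L^2(K)}^2\lesssim\mathcal E_K^2$. With (A2) and (A3) we obtain

$$\|Rq\|\lesssim(\Theta/\delta)^{1/2}\mathcal E,\qquad\|hq\|+\|w-\Pi w\|\lesssim\delta^{1/2}\mathcal E .$$

This proves the first part of (A4).

Now take $\Psi=\psi^2U$, whose trace is $Rw$. On each cell $R_Kq$ is constant and $w-\Pi w$ has mean zero. Therefore

$$|\langle q,Rw\rangle|\le\|Rq\|F+\|hq\|\,\|w-\Pi w\|.$$

Together with (A1), this proves the second part of (A4). Since $\|q\|_{-1}\lesssim Y$, the second inequality of (6) follows from (A5).

**The hypersingular operator.** Let $u\in X_\lambda$ be mean-free and put

$$Y=\|u\|,\qquad F=\sup_{v\in X_\lambda,\ \nabla v\neq0}\frac{|\langle\mathcal Wu,v\rangle|}{\|\nabla v\|}.$$

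Let $U=-\nabla\cdot\mathcal S(u\hat n)$ be the double layer potential, where $\hat n$ is the outer normal. Its jump, exterior minus interior, is $[U]=u$. By (F2), $\|U^*\|\lesssim Y$. For compactly supported $\Psi\in H^1(\mathbb R^3\setminus\Gamma)$,

$$\int\nabla U\cdot\nabla\Psi=\langle\mathcal Wu,[\Psi]\rangle.\tag{A6}$$

Let $\hat h\in X_\lambda$ have the nodal values $h_\nu$. Then $h\lesssim\hat h\le h$ and $|\nabla\hat h|\lesssim1$. Given $v\in H^1$, take $\Psi=v(y)(1-t/\hat h(y))_+$ for $t>0$ and $\Psi=0$ for $t<0$. Then (A6) and (A2) give

$$|\langle\mathcal Wu,v\rangle|\lesssim\delta^{1/2}\mathcal E\,\big(\|\nabla v\|+\|h^{-1}v\|\big).\tag{A7}$$

By (F1) there is $g$ with $\mathcal Wg=u$ and $\|\nabla g\|\lesssim Y$. Using (2) and (A7),

$$Y^2=\langle\mathcal Wu,\mathcal Jg\rangle+\langle\mathcal Wu,g-\mathcal Jg\rangle\lesssim(F+\delta^{1/2}\mathcal E)\,Y.$$

This is the first part of (A4).

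Let $I$ denote nodal interpolation, and put $v=Ru-I(Ru)$. On $K$,

$$v=(R-R_K)u-I\big((R-R_K)u\big).$$

Inverse estimates give $\|\nabla v\|+\|h^{-1}v\|\lesssim Y$, and hence $\|\nabla I(Ru)\|\lesssim\|R\nabla u\|+Y$. An inverse estimate and (A3), applied to both traces, give $h_K\|\nabla u\|_{L^2(K)}^2\lesssim\mathcal E_K^2$. So $\|R\nabla u\|\lesssim(\Theta/\delta)^{1/2}\mathcal E$ by (A2).

Take $\Psi=\psi^2U$ in (A6). Its jump is $Ru=I(Ru)+v$. From (A1) and (A7),

$$\mathcal E^2\lesssim F\big((\Theta/\delta)^{1/2}\mathcal E+Y\big)+\delta^{1/2}\mathcal EY+Y^2.$$

Inserting the first part of (A4) gives the second.

Thus (A5) holds. It bounds the inverse of the Galerkin operator on the mean-free part of $X_\lambda$, as a map from the dual of the norm $\|\nabla\cdot\|$ into $L^2$. The adjoint of this inverse has the same norm, and $\mathcal W$ is symmetric. This proves the first inequality of (6). $\square$

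## Appendix B. Proof of Lemma 4

Give $P_0$ circumradius one and a vertex at $(1,0)$. Let $\omega^1$ and $\omega^2$ be the uniform probability densities on the union of the wide cells and on the union of the needles of ring $0$. Put

$$\omega_l^j=\epsilon^{-2l}\omega^j\circ\mathcal R^{-l},\qquad U^j=4\pi\mathcal S\omega^j .$$

We seek $\sigma_0=v_1\omega^1+v_2\omega^2$. By rotational symmetry and self-similarity, it suffices that the total potential be orthogonal to $\omega^1$ and $\omega^2$. This reads $\mathcal M(\zeta)v=0$, where

$$\mathcal M_{ij}(\zeta)=\langle U^i,\omega^j\rangle+\sum_{d\ge1}\zeta^{-d}\langle U^i,\omega_d^j\rangle+\sum_{d\ge1}(\epsilon\zeta)^d\langle U^j,\omega_d^i\rangle .$$

The real matrix $\mathcal M$ is continuous for $1<\zeta<1/\epsilon$. We determine its behaviour as $\epsilon\to0$, with $n$ and $\zeta$ fixed. Write $\lambda=\log(1/\epsilon)$.

**The wide cells.** The densities $\omega^1$ are uniformly bounded and converge in $L^1$ to the uniform probability density on $P_0$. So $U^1$ converges uniformly to the continuous potential $U_n$ of that density. The needle density converges weakly to the measure with density $2(1-t)/n$ on each of the $n$ spokes, where $t$ is the distance from the origin. Hence, uniformly in $d\ge1$,

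$$\langle U^1,\omega^1\rangle\to c_1=\frac1{|P_0|}\int_{P_0}U_n,\qquad\langle U^1,\omega^2\rangle\to c_2=\int_0^12(1-t)\,U_n(t,0)\,dt,$$

$$\langle U^1,\omega_d^j\rangle\to c_3=U_n(0).$$

**The needles.** Put a unit charge on the needle along the first axis. Its area density is $O(1/\epsilon)$. Its marginal along the axis is $\varrho(t)=2(1-t)/(1-\epsilon_1)^2$ on $[\epsilon_1,1]$, where $\epsilon_1=\epsilon\cos(\pi/n)$. At a point $x$ with $|x_2|\le\epsilon$, its potential for the kernel $|x-y|^{-1}$ is

$$\int_{|t-x_1|>\epsilon}\frac{\varrho(t)}{|t-x_1|}\,dt+O(1).$$

Indeed, the part $|t-x_1|\le\epsilon$ contributes $O(1)$, and elsewhere $|x-y|^{-1}=|t-x_1|^{-1}+O(\epsilon^2|t-x_1|^{-3})$.

It follows that $U^2=2\lambda+O(1)$ on $P_1$. It also follows that the self-energy of this unit charge is

$$2\lambda\int\varrho^2+O(1)=\tfrac83\lambda+O(1).$$

The mutual energy of two different needles is $O(1)$. To see this, note that their points satisfy $|x-y|\ge c_n(|x|+|y|)$ unless both lie within $O(\epsilon)$ of the origin. The function $(t+t')^{-1}$ is integrable on the unit square, and the exceptional pairs contribute $O(\epsilon)$. Each needle carries the charge $1/n$, so

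$$\langle U^2,\omega^2\rangle=\frac8{3n}\lambda+O(1),\qquad\langle U^2,\omega_d^j\rangle=2\lambda+O(1)\quad(d\ge1).$$

**The determinant.** The last sum in $\mathcal M_{ij}$ is $O(\epsilon\lambda)$. With $\tau=1/(\zeta-1)$, we obtain

$$\frac{\det\mathcal M(\zeta)}\lambda\to(c_1+\tau c_3)\Big(\frac8{3n}+2\tau\Big)-2\tau(c_2+\tau c_3)=\frac{8c_1}{3n}-\tau\Big(2(c_2-c_1)-\frac{8c_3}{3n}\Big).\tag{B1}$$

As $n\to\infty$, $U_n$ converges uniformly on the unit disc to the potential of the uniformly charged disc. At radius $t$ this potential is

$$U_\infty(t)=\frac1\pi\int_0^{2\pi}\sqrt{1-t^2\sin^2\vartheta}\,d\vartheta,$$

which is strictly decreasing in $t$. Hence $c_3\to2$ and

$$c_2-c_1\to2\int_0^1(1-2t)\,U_\infty(t)\,dt>0.$$

Fix $n$ so large that the last bracket in (B1) is positive. The limit in (B1) is then negative at some $\zeta_1>1$ and positive at some $\zeta_2>\zeta_1$. For small $\epsilon$, the determinant has these signs too, and $\zeta_2<\epsilon^{-1/2}$. By the intermediate value theorem, $\mathcal M(\zeta)$ is singular for some $\zeta\in(\zeta_1,\zeta_2)$. A real null vector gives $\sigma_0$. $\square$
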